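\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand\EE{\mathcal{E}}
\newcommand\FF{\mathcal{F}}

\title{Rational maps of small degree between K3 surfaces}
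\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complex projective K3 surface without smooth rational curves is the target of a dominant rational map of degree two, three or four from a K3 surface if and only if it has a genus one fibration. In particular, no K3 surface of Picard number one has a dominant rational self-map of degree between two and eight. This settles the first case, that of degree four, of the self-map problem for K3 surfaces. It holds in every genus, with no assumption of generality on the surface or on the map. Higher degrees remain open.
\end{abstract}

\maketitle

\section*{Introduction}

Which K3 surfaces have a dominant rational self-map of degree greater than one? Such a map is never a morphism, since it would then be \'etale. The classical examples come from multiplication on the fibres of a genus one fibration, or on the abelian surface underlying a Kummer surface. None of them has Picard number one. In dimension four the situation is different. Voisin \cite{Voisin} constructed a self-map of the variety of lines on a cubic fourfold which multiplies the symplectic form by $-2$, and Amerik--Voisin \cite{AV} used it to prove potential density of rational points for certain such varieties of Picard number one. This leads to the following question.

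\begin{question}\label{q:main}
Does there exist a projective K3 surface of Picard number one with a dominant rational self-map of degree greater than one?
\end{question}

For very general K3 surfaces, a negative answer is conjectured in Dedieu's paper \cite{Dedieu}, which establishes numerical constraints on such maps. A proof of that conjecture by degeneration was announced by Chen \cite{Chen}, but the very general case is still asked in the recent problem list \cite{Problems}. We do not use \cite{Chen}, whose statement does not cover special surfaces of Picard number one.

The degree of a map as in Question \ref{q:main} is a square. The first case is thus degree four, the degree that an analogue of Voisin's map would have. We settle this case for every K3 surface of Picard number one. We do not answer Question \ref{q:main} in higher degree, where we only obtain a new numerical constraint.

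\subsection{Maps of degree at most four}
We call a K3 surface \emph{elliptic} if it has a genus one fibration, with or without a section. In our main result the source and the target may differ, and the Picard number may exceed one.

\begin{theorem}\label{thm:1}
Let $Y$ be a K3 surface which contains no smooth rational curve. Then the following are equivalent.
\begin{enumerate}
\item The surface $Y$ is elliptic.
\item There is a K3 surface $X$ and a dominant rational map $X\dashrightarrow Y$ of degree four.
\item There is a K3 surface $X$ and a dominant rational map $X\dashrightarrow Y$ of degree two, three or four.
\end{enumerate}
\end{theorem}

The implication $(1)\Rightarrow(2)$ is classical, and so is the case of degree two, which is that of symplectic involutions \cite{Nikulin}. Triple covers of K3 surfaces are studied in \cite{GP}. The main case is degree four with primitive monodromy group.

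\begin{corollary}\label{cor:1}
Let $f\colon X\dashrightarrow Y$ be a dominant rational map of K3 surfaces which is not birational. If $X$ or $Y$ has Picard number one, then $\deg f\geq 5$. If moreover $X=Y$, then $\deg f\geq 9$.
\end{corollary}

\subsection{A lower bound for the branch divisor}
We prove Theorem \ref{thm:1} by bounding the self-intersection of the branch divisor from both sides. The lower bound holds in every degree.

\begin{definition}[Resolution and branch divisor]\label{def:res}
Let $f\colon X\dashrightarrow Y$ be a dominant rational map of K3 surfaces. Let $X'$ be the normalization of $Y$ in $\CC(X)$, let $S$ be the minimal resolution of singularities of $X'$, and let $g\colon S\to Y$ be the induced morphism. As $X$ is the minimal model of $S$, the birational map $\pi\colon S\to X$ is a sequence of point blow-ups. We write $N$ for the degree of $f$ and $k$ for the number of these blow-ups. We let $K$ be the unique effective canonical divisor of $S$, and call $B=g_*K$ the \emph{branch divisor} of $f$.
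\end{definition}

\begin{theorem}\label{thm:2}
Let $f\colon X\dashrightarrow Y$ be a dominant rational map of K3 surfaces. If $Y$ contains no smooth rational curve and is not elliptic, then $B^2\geq 0$ and
\[
24(N-1)-k\leq \sqrt{12\,B^2}.
\]
\end{theorem}

The idea of comparing second Chern classes of twisted cotangent bundles is due to Amerik--Rovinsky--Van de Ven \cite{ARV}, and Dedieu \cite{Dedieu} applied it to self-maps of K3 surfaces. With a very ample generator $H$ of the Picard group, that method produces the right-hand side $2H\cdot B=\sqrt{4H^2B^2}$. The point of Theorem \ref{thm:2} is that its constant does not grow with the genus. We obtain it by reading the positivity of $\Omega_Y$ off the ample cone of the Hilbert square of $Y$, as Gounelas--Ottem do in \cite{GO}.

In the other direction, we use the vector bundles attached to a quadruple cover by Casnati--Ekedahl \cite{CE}, together with Bogomolov's instability theorem, to show that $B^2\leq 18(24-k)$ when $N=4$. The two bounds are incompatible. Neither of them requires an assumption on the singularities of $B$ or on the ramification indices.

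\subsection{Outline of paper}
Section \ref{sec:basics} collects basic properties of the resolution $S$. In Section \ref{sec:cotangent} we bound the splitting type of $\Omega_Y$ along a rational curve, and in Section \ref{sec:lower} we deduce Theorem \ref{thm:2}. Section \ref{sec:small} contains the upper bounds and the proofs of Theorem \ref{thm:1} and Corollary \ref{cor:1}.

\begin{con}
We work over $\CC$, and K3 surfaces are projective. A \emph{rational curve} is an integral curve with normalization $\PP^1$. Projective bundles parametrize quotients. The \emph{positive cone} of a surface is the component of $\{x\in \NS_{\RR} : x^2>0\}$ containing the ample classes. The notation of Definition \ref{def:res} is kept throughout.
\end{con}

\section{Dominant rational maps and their resolutions}\label{sec:basics}

In this section we record some standard facts, starting with the numerical meaning of the hypotheses of Theorem \ref{thm:2}.

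\begin{lemma}\label{lem:positive}
Let $Y$ be a K3 surface which contains no smooth rational curve and is not elliptic. Then $\NS(Y)$ contains no nonzero class of square $0$ or $-2$. Every class in the positive cone is ample, and so is every nonzero effective divisor.
\end{lemma}

\begin{proof}
By Riemann--Roch, a class of square $-2$ is effective up to sign. It then has a component of negative square, which is a smooth rational curve by adjunction. A nonzero class of square $0$ gives a genus one fibration \cite[Chapter 11, Proposition 1.3]{Huy}. This proves the first assertion. By adjunction, every integral curve therefore lies in the positive cone. Two classes in this cone have positive intersection, so the Nakai--Moishezon criterion gives the rest.
\end{proof}

\begin{lemma}\label{lem:hodge}
Let $f\colon X\dashrightarrow Y$ be a dominant rational map of K3 surfaces.
\begin{enumerate}
\item Every field between $\CC(Y)$ and $\CC(X)$ is the function field of a K3 surface.
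\item The surfaces $X$ and $Y$ have the same Picard number.
\item If $X=Y$ has Picard number one, then $N$ is a square.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be a smooth projective model of an intermediate field. Pulling back forms shows that all plurigenera of $Z$, including $p_g(Z)$, are equal to one, and that $q(Z)=0$. So $Z$ is birational to a K3 surface.

Write $T$ for the orthogonal complement of $\NS$ in rational cohomology. By the projection formula, $g^*$ maps $T(Y)$ into $T(S)=\pi^*T(X)$ and multiplies the intersection form by $N$. Its image is a sub-Hodge structure containing the holomorphic two-form, so it is all of $T(S)$. This gives (2). In (3), the determinant $\Delta\in\QQ$ of the resulting endomorphism of $T(X)$ satisfies $\Delta^2=N^{21}$, so that $N$ is a square.
\end{proof}

\begin{lemma}\label{lem:res}
Let $f\colon X\dashrightarrow Y$ be a dominant rational map of K3 surfaces.
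\begin{enumerate}
\item The divisor $K$ is the ramification divisor of both $\pi$ and $g$. We have $K^2=-k$ and $c_2(S)=24+k$. Every component of $B$ is a rational curve.
\item We have $K\cdot E\geq 0$ for every curve $E$ contracted by $g$.
\item We have $\chi(g_*\omega_S^{\otimes 2})=2-k$ and $c_1(g_*\omega_S^{\otimes 2})=\frac32B$.
\item The kernel $\EE$ of the trace map $g_*\omega_S\to\omega_Y\cong\OO_Y$ is locally free of rank $N-1$, with $\chi(\EE)=0$ and $c_1(\EE)=\frac12B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The holomorphic two-forms of $X$ and $Y$ vanish nowhere, and both pull back to generators of $H^0(S,\omega_S)$. Hence $K$ is the ramification divisor of both maps. In particular, its components are the $\pi$-exceptional curves, which are rational. The numerical formulas in (1) are those for $k$ blow-ups. Statement (2) holds because $\tau\colon S\to X'$ is a minimal resolution and $X'\to Y$ is finite.

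By (2) and relative Kawamata--Viehweg vanishing, the higher direct images of $\omega_S^{\otimes m}$ under $g$ vanish for $m=1,2$. The Grothendieck--Riemann--Roch theorem then gives
\[
\chi(g_*\omega_S^{\otimes m})=2+\tfrac12m(m-1)K^2,
\qquad
c_1(g_*\omega_S^{\otimes m})=(m-\tfrac12)B .
\]
Since the trace splits, we have $g_*\omega_S=\OO_Y\oplus\EE$. It only remains to see that $g_*\omega_S$ is locally free.

A curve contracted by $\tau$ lies in the ramification divisor of $g$, so it is contracted by $\pi$. Thus $\pi=\pi'\circ\tau$ for a morphism $\pi'\colon X'\to X$. In the exact sequence
\[
R^1\pi_*\OO_S\longrightarrow \pi'_*R^1\tau_*\OO_S\longrightarrow R^2\pi'_*\OO_{X'}
\]
the outer terms vanish. As $R^1\tau_*\OO_S$ has finite support, it is zero. So $X'$ has rational singularities and $\tau_*\omega_S=\omega_{X'}$. The finite morphism $X'\to Y$ is flat, because $X'$ is Cohen--Macaulay. By duality, $g_*\omega_S$ is the dual of the locally free sheaf $g_*\OO_S$.
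\end{proof}

\section{The cotangent bundle along rational curves}\label{sec:cotangent}

In this section we bound the following invariant of a rational curve in terms of its self-intersection.

\begin{definition}[Splitting number]
Let $C$ be a rational curve on a K3 surface $Y$, with normalization $\nu\colon\PP^1\to C$. The \emph{splitting number} of $C$ is the integer $\mu(C)\geq0$ such that
\[
\nu^*\Omega_Y\cong\OO_{\PP^1}(\mu(C))\oplus\OO_{\PP^1}(-\mu(C)).
\]
For a sum of rational curves we put $\mu(\sum m_iC_i)=\sum m_i\,\mu(C_i)$.
\end{definition}

Let $M=Y^{[2]}$ be the Hilbert square of $Y$, with its Beauville--Bogomolov form $q$. There is an orthogonal decomposition $H^2(M,\ZZ)=H^2(Y,\ZZ)\oplus\ZZ\delta$. Here $q$ restricts to the intersection form on the first summand, $q(\delta)=-2$, and $2\delta$ is the class of the divisor $\Theta$ of non-reduced subschemes. If $A$ is an ample real class on $Y$, then $A-t\delta$ is ample for small $t>0$.

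We identify $\Theta$ with $\PP(\Omega_Y)$, with projection $p$ and tautological class $\xi$. For a line bundle $A$ on $Y$, the tautological bundle $A^{[2]}$ has first Chern class $A-\delta$, and its restriction to $\Theta$ is an extension of $p^*A$ by $p^*A\otimes\OO(1)$. By linearity,
\begin{equation}\label{eq:restrict}
(A-\delta)|_\Theta=2p^*A+\xi\qquad\text{for all } A\in\NS(Y)_\RR .
\end{equation}

Call $\rho\in\NS(M)$ a \emph{wall class} if $q(\rho)=-2$, or if $q(\rho)=-10$ and $q(\rho,H^2(M,\ZZ))=2\ZZ$. We use the following result; see \cite[Theorem 1]{HT} and \cite[Theorem 12.1]{BM}.

\begin{theorem}[Hassett--Tschinkel, Bayer--Macr\`i]\label{thm:cone}
The ample cone of $M$ is a connected component of the set of $x\in\NS(M)_\RR$ with $q(x)>0$ which are not orthogonal to any wall class.
\end{theorem}

\begin{lemma}\label{lem:nef}
Let $Y$ be a K3 surface which contains no smooth rational curve and is not elliptic. Let $A$ be an ample real class with $A^2=3$. Assume that $A\cdot D\geq3$ for every ample divisor $D$ with $D^2=2$. Then $A-\delta$ is nef.
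\end{lemma}

\begin{proof}
For $0<t<1$ we have $q(A-t\delta)=3-2t^2>0$. By Theorem \ref{thm:cone}, it suffices to show that no such class $A-t\delta$ is orthogonal to a wall class $\rho$. Suppose that one is. We will use Lemma \ref{lem:positive} and the Hodge index inequality $(A\cdot D)^2\geq3D^2$.

Assume first that $q(\rho)=-2$. Up to sign, $\rho=D-m\delta$ with $D\in\NS(Y)$ and $m\geq0$. Then
\[
D^2=2m^2-2,\qquad A\cdot D=2mt.
\]
If $m=0$, then $D^2=-2$, which is impossible. If $m=1$, then $D^2=0$, so $D=0$ and $t=0$, which is excluded. If $m\geq2$, then $(A\cdot D)^2\geq 6m^2-6>4m^2$, which contradicts $t<1$.

Assume now that $q(\rho)=-10$ and $q(\rho,H^2(M,\ZZ))=2\ZZ$. The lattice $H^2(Y,\ZZ)$ is unimodular and $\NS(Y)$ is primitive in it. So, up to sign, $\rho=2D-m\delta$ with $D\in\NS(Y)$ and $m\geq0$. Then
\[
D^2=\tfrac12(m^2-5),\qquad A\cdot D=mt,
\]
and $m$ is odd. If $m=1$, then again $D^2=-2$. If $m\geq5$, then $(A\cdot D)^2\geq\frac32(m^2-5)>m^2$, which contradicts $t<1$. If $m=3$, then $D^2=2$ and $0<A\cdot D<3$. In that case $D$ is ample, contrary to our assumption.
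\end{proof}

The classes of square two left out by the lemma can be dealt with directly, and they lead to the same constant.

\begin{proposition}\label{prop:splitting}
Let $Y$ be a K3 surface which contains no smooth rational curve and is not elliptic. Then $\mu(C)\leq\sqrt{12\,C^2}$ for every rational curve $C\subset Y$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:positive}, the curve $C$ is ample. Put $A=\sqrt{3/C^2}\;C$, so that $A^2=3$.

Suppose that $A$ satisfies the assumption of Lemma \ref{lem:nef}. The quotient $\OO(-\mu(C))$ of $\nu^*\Omega_Y$ lifts $\nu$ to a morphism $\PP^1\to\Theta$. By \eqref{eq:restrict}, the nef class $A-\delta$ has degree $2A\cdot C-\mu(C)$ on it. Hence $\mu(C)\leq2A\cdot C=\sqrt{12\,C^2}$.

Otherwise there is an ample divisor $D$ with $D^2=2$ and $A\cdot D<3$, that is, $C\cdot D<\sqrt{3\,C^2}$. As $Y$ is not elliptic, the linear system $|D|$ is base point free \cite{SD}. It defines a finite double cover $\gamma\colon Y\to\PP^2$ branched along a smooth sextic. The ramification curve has genus ten, so it is not $C$. Therefore the map
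\[
\gamma^*\big(\Omega_{\PP^2}(2)\big)\longrightarrow\Omega_Y(2D)
\]
is an isomorphism at the generic point of $C$. Its source is globally generated. Hence the quotient $\OO(2D\cdot C-\mu(C))$ of $\nu^*(\Omega_Y(2D))$ has a nonzero section, and $\mu(C)\leq2D\cdot C<\sqrt{12\,C^2}$.
\end{proof}

\section{From splitting numbers to a lower bound for the branch divisor}\label{sec:lower}

In this section we prove Theorem \ref{thm:2}. We need a form of the Amerik--Rovinsky--Van de Ven inequality which allows contracted curves and only involves $\Omega_Y$ along the branch divisor. It rests on the following computation. The degree of a line bundle on an effective divisor $\sum r_iE_i$ means the sum of its degrees on the $E_i$, weighted by the $r_i$.

\begin{lemma}\label{lem:chern}
Let $\psi\colon U\to V$ be an injective map of locally free sheaves of rank two on a smooth projective surface, and let $R$ be the divisor of $\det\psi$. Assume that $\psi$ vanishes at no point. Then the image $Q$ of $U|_R\to V|_R$ is a line bundle on $R$, and
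\[
c_2(V)-c_2(U)=\deg Q .
\]
\end{lemma}

\begin{proof}
In suitable local frames, $\psi$ is diagonal with entries $1$ and an equation of $R$. So $Q$ and the cokernel $P$ of $\psi$ are line bundles on $R$, and $0\to Q\to V|_R\to P\to0$ is exact. By Riemann--Roch, $\ch_2(P)=\deg P-\frac12R^2$. On the other hand, since $c_1(U)=c_1(V)-R$,
\[
\ch_2(P)=\ch_2(V)-\ch_2(U)=c_1(V)\cdot R-\tfrac12R^2-c_2(V)+c_2(U).
\]
Thus $c_2(V)-c_2(U)=c_1(V)\cdot R-\deg P=\deg Q$.
\end{proof}

\begin{proposition}\label{prop:arv}
For every dominant rational map $f\colon X\dashrightarrow Y$ of K3 surfaces,
\[
24(N-1)-k\leq\mu(B).
\]
\end{proposition}

\begin{proof}
Consider the ideal sheaf generated locally by the entries of the map $g^*\Omega_Y\to\Omega_S$. Let $\sigma\colon S'\to S$ be a sequence of point blow-ups after which this ideal becomes an invertible sheaf $\OO_{S'}(-D)$, and put $g'=g\circ\sigma$.

A curve along which the differential of $g$ vanishes is contracted by $g$. So every component of $D$ is contracted by $g'$. The Hodge index theorem gives $D^2\leq0$, and Lemma \ref{lem:res}(2) gives $D\cdot\sigma^*K\geq0$.

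The induced map
\[
\psi\colon (g'^*\Omega_Y)(D)\longrightarrow\sigma^*\Omega_S
\]
vanishes at no point, and the divisor of its determinant is $R=\sigma^*K-2D$. Note that $g'_*R=B$. As $c_1(\Omega_Y)=0$, Lemma \ref{lem:chern} reads
\[
(24+k)-(24N+D^2)=\deg Q .
\]
Let $Q'=Q(-D)$, which is a quotient of $g'^*\Omega_Y|_R$. Then
\begin{equation}\label{eq:arv}
24+k-24N=\deg Q'+D\cdot R+D^2=\deg Q'+D\cdot\sigma^*K-D^2\geq\deg Q'.
\end{equation}

Let $E$ be a component of $R$. If $g'$ contracts $E$, then $Q'|_E$ is a quotient of a trivial bundle and has nonnegative degree. Otherwise $E$ maps with some degree $n$ onto a component $C$ of $B$. On the normalization of $E$, the line bundle $Q'$ is then a quotient of a sum of two line bundles of degrees $\pm n\mu(C)$, so its degree is at least $-n\mu(C)$. Summing over the components of $R$ gives $\deg Q'\geq-\mu(B)$. Together with \eqref{eq:arv}, this proves the proposition.
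\end{proof}

\begin{remark}
Proposition \ref{prop:arv} is sharp. For multiplication by two on an elliptic K3 surface with a section and $24$ nodal fibres, we have $N=4$ and $k=24$. The divisor $B$ is the sum of the nodal fibres, so $\mu(B)=48$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Write $B=\sum m_iC_i$. The curves $C_i$ are rational by Lemma \ref{lem:res} and ample by Lemma \ref{lem:positive}. By the Hodge index theorem, $C_i\cdot C_j\geq\sqrt{C_i^2\,C_j^2}$. Hence $B^2\geq\big(\sum m_i\sqrt{C_i^2}\big)^2\geq0$. Propositions \ref{prop:arv} and \ref{prop:splitting} now give
\[
24(N-1)-k\leq\sum m_i\,\mu(C_i)\leq\sqrt{12}\,\sum m_i\sqrt{C_i^2}\leq\sqrt{12\,B^2}.\qedhere
\]
\end{proof}

For the degrees in Question \ref{q:main} that we cannot exclude, we obtain a lower bound for the algebraic degree.

\begin{corollary}
Let $X$ be a K3 surface with $\Pic(X)=\ZZ H$, where $H$ is ample and $H^2=d$. Let $f$ be a dominant rational self-map of $X$ of degree $N$, and write $f^*H=lH$. Then
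\[
l^2\geq N+\frac{24\,d\,(N-1)}{1+\sqrt{12\,d}}.
\]
\end{corollary}

\begin{proof}
Let $e_1,\dots,e_k$ be the total transforms on $S$ of the exceptional curves of the successive blow-ups, so that $K=\sum e_i$. Write $g_*e_i=b_iH$ and $b=\sum b_i$. Since $K\cdot e_i=-1$, Lemma \ref{lem:res}(2) shows that $b_i\geq1$. Thus $k\leq b$, and Theorem \ref{thm:2} gives $24(N-1)\leq b(1+\sqrt{12\,d})$. As in \cite{Dedieu}, squaring the relation $g^*H=l\pi^*H-\sum db_ie_i$ gives $l^2=N+d\sum b_i^2$. This is at least $N+db$.
\end{proof}

\section{Maps of degree at most four}\label{sec:small}

In this section we bound $B^2$ from above when $N\leq4$, and compare the result with Theorem \ref{thm:2}. Let $\EE$ be the bundle of Lemma \ref{lem:res} and let $L=c_1(\EE)$, so that $B^2=4L^2$. On a K3 surface, Riemann--Roch reads $\chi=\ch_2+2\rk$. Since $\chi(\EE)=0$, we have
\begin{equation}\label{eq:ch2}
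\ch_2(\EE)=-2(N-1).
\end{equation}
For a bundle of rank $r$, the second symmetric power has $\ch_2$ equal to $(r+2)\ch_2+\frac12c_1^2$. Therefore
\begin{equation}\label{eq:sym}
\chi(\Sym^2\EE)=\tfrac12L^2-2(N+1)(N-1)+N(N-1)=\tfrac12L^2-(N-1)(N+2).
\end{equation}

\subsection{The bundle of conics}
We use the structure theorem for covers in the following form; see \cite[Theorem 2.1]{CE}, and \cite{Miranda} for the earlier case of triple covers.

\begin{theorem}[Casnati--Ekedahl]\label{thm:ce}
Let $h\colon V\to U$ be a finite surjective morphism of smooth varieties of degree $N\in\{3,4\}$, and let $\EE$ be the kernel of the trace $h_*\omega_{V/U}\to\OO_U$. Then $h^*\EE\to\omega_{V/U}$ is surjective and defines a closed immersion $V\subset\PP(\EE)$. If $N=3$, every fibre of $h$ is a subscheme of length three of $\PP^1$. If $N=4$, every fibre is a complete intersection of two conics in $\PP^2$.
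\end{theorem}

This theorem applies to $g$ only over the complement of a finite set. The next lemma shows that the missing points contribute with a favourable sign.

\begin{lemma}\label{lem:conics}
Let $f\colon X\dashrightarrow Y$ be a dominant rational map of K3 surfaces.
\begin{enumerate}
\item If $N=2$, then $B^2=-16$.
\item If $N=3$, then $B^2\leq96-8k$.
\item If $N=4$, then the kernel $\FF$ of the multiplication map $\Sym^2\EE\to g_*\omega_S^{\otimes2}$ is locally free of rank two, with $c_1(\FF)=L$ and $c_2(\FF)\leq24-k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $N=2$, then $\EE$ is a line bundle and \eqref{eq:ch2} gives $L^2=-4$.

Let $N\in\{3,4\}$, and let $\FF$ and $\mathcal C$ be the kernel and the cokernel of the multiplication map. Let $U\subset Y$ be the open set over which $g$ is finite. By Theorem \ref{thm:ce}, the multiplication map at a point $y\in U$ is the restriction of quadratic forms on $\PP^{N-2}$ to the subscheme $g^{-1}(y)$. Its kernel has dimension $0$ if $N=3$ and dimension $2$ if $N=4$. In both cases it is surjective, by a count of dimensions. Hence $\mathcal C$ has finite length. By Lemma \ref{lem:res}(3) and \eqref{eq:sym},
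\begin{equation}\label{eq:chiF}
\chi(\FF)=\chi(\Sym^2\EE)-(2-k)+\chi(\mathcal C)\geq\tfrac12L^2-(N-1)(N+2)-2+k .
\end{equation}

If $N=3$, then $\FF=0$, and \eqref{eq:chiF} gives $L^2\leq24-2k$.

If $N=4$, then $\FF$ has rank two. It is the kernel of a map from a locally free sheaf to a torsion-free sheaf on a smooth surface, so it is locally free. Its first Chern class is $4L-3L=L$. Thus $\chi(\FF)=\frac12L^2-c_2(\FF)+4$, and \eqref{eq:chiF} gives $c_2(\FF)\leq24-k$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $f\colon X\dashrightarrow Y$ be a dominant rational map of K3 surfaces. Assume that $Y$ contains no smooth rational curve and is not elliptic. Then $N\neq2$. If $N=4$, then
\[
B^2\leq18(24-k).
\]
\end{proposition}

\begin{proof}
We have $B^2\geq0$ by Lemma \ref{lem:positive}, so $N\neq2$ by Lemma \ref{lem:conics}(1).

Let $N=4$. By Lemma \ref{lem:conics}(3), it suffices to show that
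\begin{equation}\label{eq:goal}
2L^2\leq9\,c_2(\FF).
\end{equation}
Since $L^2\geq0$, this holds if $L^2\leq4c_2(\FF)$. We may therefore assume that $L^2>4c_2(\FF)$. Bogomolov's instability theorem \cite[Theorem 7.3.3]{HL} then provides an exact sequence
\[
0\longrightarrow\OO_Y(M_1)\longrightarrow\FF\longrightarrow\mathcal I_Z(M_2)\longrightarrow0
\]
with $Z$ finite and $M_1-M_2$ in the positive cone. In particular, $L=M_1+M_2$ and $c_2(\FF)\geq M_1\cdot M_2$.

The inclusion $\OO_Y(M_1)\subset\Sym^2\EE$ defines a conic over $\CC(Y)$ which contains the generic fibre of $g$. We claim that this conic is smooth. The geometric generic fibre consists of four distinct points. They form a complete intersection of two conics, so no three of them are collinear. A singular conic through them is thus a pair of lines containing two points each. If such a conic were defined over $\CC(Y)$, then the Galois group, which is transitive on the four points, would preserve a partition into two pairs. So $\CC(X)$ would contain a quadratic extension of $\CC(Y)$. By Lemma \ref{lem:hodge}(1), there would be a dominant rational map of degree two from a K3 surface to $Y$. We have already excluded this, which proves the claim.

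The discriminant of the conic is the determinant of the symmetric map $\EE^\vee(M_1)\to\EE$. By the claim, it is a nonzero section of
\[
\OO_Y(2L-3M_1)=\OO_Y(2M_2-M_1).
\]
By Lemma \ref{lem:positive}, the classes $2M_2-M_1$ and $M_1-M_2$ are nef. Hence so is
\[
2M_1-M_2=(2M_2-M_1)+3(M_1-M_2).
\]
It follows that
\[
0\leq(2M_2-M_1)\cdot(2M_1-M_2)=9\,M_1\cdot M_2-2L^2\leq9\,c_2(\FF)-2L^2,
\]
which is \eqref{eq:goal}.
\end{proof}

\subsection{Comparison of the two bounds}
We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{thm:1}]
The implication $(2)\Rightarrow(3)$ is trivial.

For $(1)\Rightarrow(2)$, choose a genus one fibration on $Y$ and let $J$ be its Jacobian fibration, which is a K3 surface. The elements of the Tate--Shafarevich group of $J$ are the generic fibres of genus one fibrations on K3 surfaces with Jacobian $J$, viewed as torsors. This group is isomorphic to $\Br(J)\cong(\QQ/\ZZ)^{22-\rk\NS(J)}$, so it is divisible; see \cite[Chapter 11, \S\S4--5, and Chapter 18, \S1]{Huy}. Let $X$ correspond to a class whose double is the class of $Y$. The generic fibres satisfy $\Pic^2(X_\eta)\cong Y_\eta$, and $x\mapsto\OO(2x)$ defines a dominant rational map $X\dashrightarrow Y$ of degree four.

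For $(3)\Rightarrow(1)$, let $f\colon X\dashrightarrow Y$ have degree $N\in\{2,3,4\}$, and suppose that $Y$ is not elliptic. Then $B^2\geq0$, and $N\neq2$ by Proposition \ref{prop:upper}.

If $N=3$, then Lemma \ref{lem:conics}(2) gives $B^2\leq96-8k$, and in particular $k\leq12$. By Theorem \ref{thm:2},
\[
(48-k)^2\leq12\,B^2\leq1152-96k .
\]
This says that $k^2+1152\leq0$, which is absurd.

If $N=4$, then Proposition \ref{prop:upper} gives $B^2\leq18(24-k)$, and in particular $k\leq24$. By Theorem \ref{thm:2},
\[
(72-k)^2\leq12\,B^2\leq72^2-216k .
\]
This says that $k^2+72k\leq0$, so $k=0$. But then $K=0$ and $B=0$, and the first inequality becomes $72^2\leq0$. This contradiction shows that $Y$ is elliptic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
By Lemma \ref{lem:hodge}(2), the surface $Y$ has Picard number one. All its curves are ample, so it contains no smooth rational curve and is not elliptic. Theorem \ref{thm:1} gives $\deg f\geq5$. If $X=Y$, then $\deg f$ is a square by Lemma \ref{lem:hodge}(3), and hence at least $9$.
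\end{proof}

\end{document}
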